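\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\anc}{\operatorname{anc}}
\newcommand{\desc}{\operatorname{desc}}
\newcommand{\eps}{\varepsilon}

\title{Approximately Counting Embeddings into Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_H(G)$ be the number of copies of a template graph $H$ in a base graph $G$, where $H$ may be as large as $G$. F\"urer and Kasiviswanathan showed how to approximate $C_H(G)$ for many templates when $G$ is random, and asked for a general result when $G$ is an arbitrary dense graph. We answer their question with a dichotomy. For templates of bounded degree and pathwidth at most $k$, we give a fully polynomial randomized approximation scheme for every $n$-vertex base graph of minimum degree at least $(1-\frac1{2k}+\gamma)n$. Minimum degree $(1-\frac1r+\gamma)n$ suffices if the template is also $r$-colorable and has no subgraph of average degree above $r$. This threshold is optimal for every $r\ge2$.

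In the other direction, for every $\eta>0$ there is a $\Delta$ such that copies of a tree of maximum degree $\Delta$ cannot be approximately counted in graphs of minimum degree $(1-\eta)n$, unless NP has randomized quasi-polynomial algorithms. Under this assumption, a minor-closed class of templates has a density above which counting is approximable for every degree bound if and only if the class has bounded pathwidth.
\end{abstract}

\section{Introduction}
An \emph{embedding} of a \emph{template} graph $H$ into a \emph{base} graph $G$ is an injection between their vertex sets that takes edges to edges. Its image is a \emph{copy} of $H$. We study the problem of estimating the number $C_H(G)$ of copies when $H$ is large, possibly spanning. Perfect matchings and Hamilton cycles are the classical examples. In general it is NP-complete even to decide whether $C_H(G)>0$, so some assumption on $G$ is needed. The two standard assumptions are that $G$ is random and that $G$ has large minimum degree.

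For random base graphs, F\"urer and Kasiviswanathan \cite{FK} gave a fully polynomial randomized approximation scheme (fpras) for a wide range of bounded-degree templates. These include paths, cycles, trees, grids of bounded length, triangle-free outerplanar graphs and planar graphs of large girth. Their paper ends by asking for any comparably general result for arbitrary dense graphs.

In dense graphs the existence of copies is well understood. Minimum degree $(\frac12+\gamma)n$ forces every spanning tree of bounded degree \cite{KSS}. Minimum degree $(1-\frac1r+\gamma)n$ forces every $r$-colorable graph of bounded degree and sublinear bandwidth \cite{BST}. Approximation schemes, however, are known mainly for particular templates. Jerrum and Sinclair \cite{JS} treated perfect matchings at minimum degree $n/2$. The density assumption has since been removed for that problem \cite{JSV,OAI}, and Yi \cite{Yi} has given deterministic schemes in the dense case. Dyer, Frieze and Jerrum \cite{DFJ} treated Hamilton paths and cycles at minimum degree $(\frac12+\gamma)n$.

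Results for general templates of maximum degree $\Delta$ require a base graph that approaches the complete graph as $\Delta$ grows. Barvinok and Sober\'on \cite{BS} give a quasi-polynomial algorithm when all edge weights are within $O(1/\Delta)$ of $1$. Kuchukova, Perkins and Povill \cite{KPP} sample equitable colorings, that is, embeddings into balanced complete multipartite graphs, when the number of parts is a sufficiently large multiple of $\Delta$. A separate line of work uses entropy to bound the number of spanning matchings, cycles and trees \cite{CK,KSW,JX,JoS,BBKW}, with error factors $e^{o(n)}$ in dense graphs.

\subsection{Our Results and Techniques}
We determine which minor-closed classes of templates can be counted at a density that does not depend on $\Delta$. The first half of the answer is an algorithm.

\begin{theorem}\label{thm:alg}
Fix integers $r\ge2$, $k$, $\Delta$ and a real $\gamma>0$. There is an fpras for $C_H(G)$ on all inputs in which
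\begin{itemize}
\item $G$ has $n$ vertices and minimum degree at least $(1-\frac1r+\gamma)n$;
\item $H$ has at most $n$ vertices, maximum degree at most $\Delta$ and pathwidth at most $k$, is $r$-colorable, and has no subgraph of average degree greater than $r$.
\end{itemize}
\end{theorem}

One may take $r=2$ for forests of bounded pathwidth, $r=3$ for graphs of degree at most two, and $r=4$ for grids of bounded length. A graph of pathwidth $k\ge1$ is $k$-degenerate, so $r=2k$ always works. For no $r$ can the constant $1-\frac1r$ be lowered (Proposition~\ref{prop:sharp}).

One might expect Theorem~\ref{thm:alg} to extend to all bounded-degree trees. They are guaranteed to be present, their homomorphisms can be counted exactly, and their copies can be estimated in random graphs. The second half of the answer is that it does not extend.

\begin{theorem}\label{thm:hard}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(N^{O(\log N)})$. For every $\eta>0$ there is a $\Delta$ such that no randomized polynomial-time algorithm approximates $C_H(G)$ within a factor $n^{O(1)}$, where $H$ is a tree of maximum degree at most $\Delta$ and $G$ is an $n$-vertex graph of minimum degree at least $(1-\eta)n$.
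\end{theorem}

A minor-closed class of unbounded pathwidth contains every forest \cite{RS}. The two theorems therefore give the following.

\begin{corollary}[Main Result]\label{cor:main}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(N^{O(\log N)})$, and let $\mathcal H$ be a minor-closed class of graphs. The following are equivalent.
\begin{enumerate}
\item $\mathcal H$ has bounded pathwidth.
\item There is a $c<1$ such that, for every $\Delta$, there is an fpras for $C_H(G)$ when $H\in\mathcal H$ has maximum degree at most $\Delta$ and $G$ has minimum degree at least $cn$.
\end{enumerate}
\end{corollary}

Thus the results of \cite{FK} on graphs of degree two and on bounded-length grids carry over to arbitrary dense graphs. Those on trees, outerplanar graphs and planar graphs do not.

Like the algorithm of \cite{FK}, ours builds an embedding piece by piece and returns an inverse probability. Uniform choices are no longer adequate. Before each step we put weights on the unused vertices of $G$ so that a weighted random \emph{homomorphism} of the rest of $H$ uses each of them once on average. The weights minimize a convex function. We show that the probability of every step is determined, up to a factor $1+O(1/m)$, by the change in the minimum value, where $m$ is the number of unused vertices. These estimates telescope, so all outcomes have the same probability up to a polynomial factor. The weights generalize the matrix scaling used for permanents \cite{LSW,Gur,ADRS} and the maximum-entropy fractional matchings of Cuckler and Kahn \cite{CK}.

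The one-step estimate needs summable correlations, and on trees of exponential growth these can fail. In a random proper coloring of a tree of large degree, the color of the root biases the color counts far below it by much more than their usual fluctuations. This is the Kesten--Stigum phenomenon of broadcasting on trees \cite{EKPS}. By the birthday effect, injectivity penalizes imbalance among the counts quadratically. We attach small gadgets to many such trees so that the total penalty becomes the objective function of a given coloring instance.

\paragraph{Organization.} Section~\ref{sec:def} collects definitions and tools. Section~\ref{sec:alg} introduces slim decompositions and gives an fpras for templates that have one. Section~\ref{sec:dec} constructs these decompositions, which proves Theorem~\ref{thm:alg}. Section~\ref{sec:neg} proves the negative results, and Section~\ref{sec:concl} lists open problems.

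\section{Definitions and Notation}\label{sec:def}
An \emph{fpras} for a quantity takes an instance and $\epsilon\in(0,1)$, runs in time polynomial in the input size and $1/\epsilon$, and with probability at least $3/4$ returns the quantity to within a factor $1\pm\epsilon$.

\paragraph{Graph Notation.} We write $V_F$ and $E_F$ for the vertices and edges of a graph $F$. The neighborhood of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. A \emph{homomorphism} is an edge-preserving map that need not be injective. The number of embeddings is $L_H(G)=C_H(G)\cdot aut(H)$. For bounded degree, $aut(H)$ is computable in polynomial time \cite{Luks}, so we work with $L_H(G)$. Padding $H$ with isolated vertices to $n$ vertices multiplies $L_H(G)$ by $(n-|V_H|)!$.

A graph has \emph{pathwidth} at most $k$ if there is a sequence of vertex sets of size at most $k+1$ such that every edge lies in one of them and every vertex lies in a nonempty interval of them. For fixed $k$ such a sequence can be found in polynomial time \cite{BK}.

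\paragraph{Rich Sets.} Fix $r\ge2$. A set $R\subseteq V_G$ is \emph{$\alpha$-rich for $Y$} if every $y\in Y$ has at most $(\frac1r-\alpha)|R|$ non-neighbors in $R$. Here a vertex is its own non-neighbor. We omit $Y$ when $Y=V_G$. The hypothesis on $G$ in Theorem~\ref{thm:alg} says that $V_G$ is $\gamma$-rich. We use two facts freely:
\begin{itemize}
\item any $r$ or fewer vertices of $Y$ have at least $\alpha|R|$ common neighbors in $R$;
\item deleting at most $\alpha|R|$ vertices from $R$ leaves a set that is $\alpha/2$-rich for $Y$.
\end{itemize}

\paragraph{Tools.} Besides the inequalities of Hoeffding and Azuma, we use three known results. The first is a special case of the bandwidth theorem.

\begin{theorem}[\cite{BST}]\label{thm:bst}
Fix $r$, $b$ and $\alpha>0$, and let $m$ be large. Every $m$-vertex graph of minimum degree at least $(1-\frac1r+\alpha)m$ contains every $r$-colorable $m$-vertex graph whose components have at most $b$ vertices.
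\end{theorem}

\begin{theorem}[\cite{Pin}]\label{thm:pin}
Let $d_1,d_2,\dots$ be martingale differences in a Hilbert space, with $\|d_j\|\le c_j$ and $\sum_j c_j^2\le V$. Then $\Pr[\|\sum_j d_j\|\ge x]\le2e^{-x^2/(2V)}$.
\end{theorem}

\begin{theorem}[\cite{Pet}; see also \cite{GS}]\label{thm:pet}
For every $q\ge3$ there is a $\sigma>0$ such that it is NP-hard to distinguish $q$-colorable graphs from graphs in which every $q$-coloring leaves at least a $\sigma$ fraction of the edges monochromatic.
\end{theorem}

\section{Approximation Scheme for Counting Copies}\label{sec:alg}
\begin{definition}[Slim Decomposition]
A slim decomposition of $H$ of order $r$ and width $a$ consists of the following.
\begin{enumerate}
\item A partition of $V_H$ into \emph{bags} of size at most $a$, indexed by the nodes of a tree $\T$. The ends of each edge lie in equal or adjacent bags, and every ball of radius $j$ in $\T$ has at most $a(j+1)^a$ nodes.
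\item An acyclic orientation of $H$ in which every in-degree is at most $r$ and every directed path has at most $a$ edges.
\end{enumerate}
\end{definition}

In this section $H$ is an $r$-colorable $n$-vertex graph given with such a decomposition, and $V_G$ is $\gamma$-rich. In particular $H$ has bounded degree. We assume that $n$ is large, since small cases are solved by brute force. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $r,a,\gamma$ and may change from line to line.

Let $\rho(u,v)$ be the distance in $\T$ between the bags of $u$ and $v$. It is at most their distance in $H$. For $A\subseteq V_H$, let $\anc(A)$ and $\desc(A)$ be the sets of ancestors and descendants of $A$ in the orientation, including $A$ itself. Both lie within distance $a$ of $A$. We call $A$ \emph{closed} if $\anc(A)=A$. A homomorphism on a closed set can be extended \emph{greedily} in topological order, because each new vertex is constrained only by its at most $r$ in-neighbors.

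\begin{lemma}\label{lem:sep}
For every $\eta\in(0,1)$ there is a constant $b$ such that we can find in polynomial time a closed set $S$ with $|S|\le\eta n$ and the following property. Every component of $H-S$ has at most $b$ vertices, of which at most an $\eta$ fraction lie within distance $a+1$ of $S$.
\end{lemma}
\begin{proof}
Root $\T$ and let $M$ be a large constant. For some $j$, the bags at depths congruent to $j$ modulo $M$ contain at most $n/M$ vertices. Let $S_0$ be the set of their ancestors. Each component of $H-S_0$ lies in a ball of radius $M$ in $\T$, so it has bounded size. At most $Cn/M\le\eta^2n/2$ vertices lie within distance $a+1$ of $S_0$. Form $S$ by adding to $S_0$ every component in which these vertices make up more than an $\eta$ fraction. Then $S$ is closed and $|S|\le\eta n$. A path from a remaining component to $S$ meets $S_0$ first, so the last property holds.
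\end{proof}

The constant $\eta\le\gamma/64$ is fixed in Lemma~\ref{lem:many}. After it we fix a large constant $m_0$. The components of $H-S$ are called \emph{blocks}. A vertex is \emph{free} if its distance from $S$ exceeds $a+1$. For a free vertex $v$, put $A_v=\anc(N[v])$. This is a closed set of bounded size inside the block of $v$, and it has no neighbor in $S$.

\paragraph{Models and States.} A \emph{model} consists of a closed set $P$, a homomorphism $\varphi$ from $H[P]$ to $G$, and a $\gamma/4$-rich set $R$. With $V'=V_H\setminus P$, we require $m=|R|\ge\max\{|V'|,2m_0\}$. A \emph{filling} is a map $V'\to R$, not necessarily injective, that extends $\varphi$ to a homomorphism of $H$. We denote it by $\varphi$ as well.

Given $\lambda\in(0,\infty)^R$, a map $\xi$ into $R$ has weight $\lambda^\xi=\prod_v\lambda_{\xi(v)}$. Let $Z(\lambda)$ be the total weight of the fillings, and let $\mu$ be the distribution that picks a filling with probability proportional to its weight. The \emph{load} $N_x$ is the number of vertices of $V'$ sent to $x$. The value $Z(\lambda)$, and the marginals of $\mu$ on sets of bounded size, are computable in polynomial time by dynamic programming on $\T$.

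A \emph{state} is a model in which $\varphi$ is injective, $R=V_G\setminus\varphi(P)$, and $P$ is either a subset of $S$ or the union of $S$ and some blocks. For a state, put
\[
F(w)=\log Z(e^w)-\sum_{x\in R}w_x,\qquad \Phi=\inf_{w\in\mathbb R^R}F(w).
\]
The function $F$ is convex and is unchanged by adding a constant to $w$. Its gradient is $(\E N_x-1)_{x\in R}$, and its Hessian is the covariance matrix of the loads.

\paragraph{Algorithm for Counting Embeddings.} Let $N_0=\lceil C_0\log n\rceil$ for a large constant $C_0$. An ordering $\pi$ of the blocks defines a sequence of \emph{pieces}: first the vertices of $S$, one at a time in a fixed topological order, and then all but the last $N_0$ blocks. We call $\pi$ \emph{admissible} for an embedding $\varphi$ if, after each piece, the set of vertices of $G$ not yet used by $\varphi$ is $\gamma/4$-rich.

\begin{center}\fbox{\begin{minipage}{0.95\columnwidth}
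\begin{center}\underline{\textsc{Algorithm Scaled-Embeddings}$(G,H)$}\end{center}
\begin{enumerate}
\item Choose $\pi$ uniformly at random. Set $P\leftarrow\emptyset$ and $X\leftarrow1$.
\item For each piece $B$ in turn:
\begin{enumerate}
\item Minimize $F$ for the current state, and let $\mu$ be given by the minimizer.
\item Draw $\xi:B\to R$ from the marginal of $\mu$, conditioned on $\xi$ being injective. Divide $X$ by the probability of this choice, and extend $\varphi$ by $\xi$.
\item If the set of unused vertices is not $\gamma/4$-rich, output $0$ and stop.
\end{enumerate}
\item Count the completions of $\varphi$ to an embedding, multiply $X$ by their number, and choose one uniformly.
\item Draw fresh random orderings until one is admissible for $\varphi$. Multiply $X$ by the number of draws, and output $X$.
\end{enumerate}
\end{minipage}}\end{center}

In Step 3 only $O(\log n)$ vertices remain. That step therefore takes polynomial time, by dynamic programming over the subsets of $R$.

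\subsection{FPRAS for Counting in Dense Graphs}
We first show that every state has many completions. Next we bound the correlations of $\mu$ and the optimal weights. Finally we estimate the probability of a single step.

\begin{lemma}\label{lem:twin}
Let $R$ be $\alpha$-rich for $R\cup\{x,y\}$. Let $A$ be an $r$-colorable graph with $t$ vertices, let $v\in V_A$, and put $c'=\alpha^{rt^r}$. At least $c'|R|^t$ homomorphisms from $A$ to $G[R]$ send $N(v)$ into $N(x)\cap N(y)$. Hence at least $c'|R|^{t-1}$ homomorphisms send $v$ to $x$, $N(v)$ into $N(y)$, and $V_A\setminus\{v\}$ into $R$.
\end{lemma}
\begin{proof}
Consider the cliques $(z_1,\dots,z_r)\in R^r$ with $z_1,\dots,z_{r-1}\in N(x)\cap N(y)$. If the $z_i$ are chosen in order, each must be adjacent to at most $r$ given vertices. So these cliques have density at least $\alpha^r$ in $R^r$. Now choose $t$ independent uniform vertices for each of the $r$ coordinates. By $r$ applications of Jensen's inequality, all $t^r$ transversals are such cliques with probability at least $c'$. Color $A$ properly with $v$ in class $r$, and give the vertices of class $i$ distinct samples from coordinate $i$. The resulting map is uniformly random, and it has the required property whenever this event occurs. For the second claim, move $v$ to $x$.
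\end{proof}

The switching in the next proof follows the reservoir technique of \cite{BMPP}.

\begin{lemma}\label{lem:many}
The following holds if $\eta$ is small and $m_0$ is large. Let $\psi$ map $S$ into an arbitrary graph, and let $\mathcal B$ be a family of blocks with $m\ge m_0$ vertices in all. Let $R$ be a set of $m$ vertices of that graph. Call a vertex \emph{relevant} if it lies in $R$ or is the image of a vertex of $S$ with a neighbor in $\bigcup\mathcal B$. If $R$ is $\gamma/16$-rich for the relevant vertices, then at least $m!\,e^{-Cm}$ bijections $\bigcup\mathcal B\to R$, together with $\psi$, preserve every edge that meets $\bigcup\mathcal B$.
\end{lemma}
\begin{proof}
There are $O(m)$ relevant vertices. We first find one bijection, assuming only $\alpha$-richness with $\alpha=\gamma/32$. The constants $c_1,c_2>0$ below do not depend on $\eta$ or $b$.

Choose a subfamily $\mathcal B_1$ with between $\alpha m/4$ and $\alpha m/2$ vertices. It contains a set $I$ of at least $c_1m$ free vertices at pairwise distances greater than $2a+3$. Embed the sets $A_v$, $v\in I$, one after another, each by a uniformly random embedding into the unused part of $R$. That part stays $\alpha/2$-rich for the relevant vertices.

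Let $y\in R$, and let $W$ be the common neighborhood of at most $r$ relevant vertices. Say that $v\in I$ \emph{serves} $(y,W)$ if $\varphi(v)\in W$ and $\varphi(N(v))\subseteq N(y)$. Apply Lemma~\ref{lem:twin} to each unused $x\in W$ and discard the $O(m^{|A_v|-1})$ non-injective maps. This shows that $v$ serves $(y,W)$ with probability at least $c_2$, whatever the earlier choices were. There are polynomially many pairs $(y,W)$. By Azuma's inequality, we can fix an outcome in which each pair is served by at least $c_1c_2m/2$ vertices. Embed the rest of $\mathcal B_1$ greedily into unused vertices.

Let $U$ consist of the vertices of the other blocks that are not in $\desc(S)$. It is closed and has no neighbor in $S$. Any $|U|$ unused vertices omit at most $(\alpha/2+\eta)m\le\alpha m$ vertices of $R$. So Theorem~\ref{thm:bst} embeds $H[U]$ onto them.

At most $\eta m$ vertices remain, and we take them in topological order. For the next vertex $u$, let $W$ be the common neighborhood of the images of its in-neighbors, and let $y$ be any unused vertex. Choose a vertex $v\in I$ that serves $(y,W)$ and has not been chosen before. This is possible if $\eta<c_1c_2/2$. Send $u$ to the present image of $v$, and move $v$ to $y$. Only vertices of the independent set $I$ are ever moved, and they have no neighbors outside $\bigcup\mathcal B_1$. Hence all edges are preserved, and we obtain a bijection.

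We now count. If $m\ge3m_0$, split $\mathcal B$ into two subfamilies with $m_1,m_2\ge m/3$ vertices. By Hoeffding's inequality, at least half of the $\binom m{m_1}$ corresponding partitions of $R$ lose at most $m^{-1/3}$ of richness in each part. Repeat until each part has between $m_0$ and $3m_0$ vertices. The total loss along any branch is at most $8m_0^{-1/3}\le\gamma/32$, so each final part admits a bijection. Different sequences of partitions give different bijections. Multiplying the binomial coefficients gives at least $m!/(6m_0)^m$ of them.
\end{proof}

Weights in a model are \emph{$L$-tame} if $\lambda_x\le L$ for all $x$, and $\lambda_x\ge1/L$ for all but at most $\gamma m/4$ vertices $x$. In the next two lemmas the weights are $L$-tame and constants may depend on $L$.

\begin{lemma}\label{lem:local}
Let $A\subseteq V'$ have bounded size, with $P\cup A$ closed, and let $D=\desc(A)$. Condition $\mu$ on any feasible values outside $D$. Then each map $\xi:A\to R$ that extends $\varphi|_P$ to a homomorphism has probability $\Theta(\lambda^\xi m^{-|A|})$. In particular, for distinct $u_1,\dots,u_j\in V'$ with $j\le3$,
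\begin{equation}\label{eq:spread}
\mu(\varphi(u_i)=x_i\text{ for all }i)\le C\prod_{i=1}^j\frac{\lambda_{x_i}}m .
\end{equation}
This bound also holds conditionally on the values outside $\desc(\anc(\{u_1,\dots,u_j\})\setminus P)$.
\end{lemma}
\begin{proof}
All neighbors of $A$ lie in $P\cup D$, and all out-neighbors of $D\setminus A$ lie in $D\setminus A$. So $\xi$ can be extended greedily to $D$, whatever the values outside $D$ are. The vertices of weight at least $1/L$ form a $\gamma/8$-rich set. Hence the extensions of $\xi$ have total weight $\Theta(m^{|D\setminus A|})$. In the same way, the maps $\xi$ have total weight $\Theta(m^{|A|})$. This proves the first claim. For \eqref{eq:spread}, take $A=\anc(\{u_1,\dots,u_j\})\setminus P$ and sum over the other values of $\xi$.
\end{proof}

\begin{lemma}\label{lem:corr}
\begin{enumerate}
\item[(i)] $|\partial^2\log Z/\partial\lambda_x\partial\lambda_y|\le C/m$ for all $x,y\in R$.
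\item[(ii)] Let $B\subseteq V'$ be a vertex or a block, with $P\cup B$ closed, and let $\xi$ be a feasible value on $B$. Then for all $x\in R$,
\[
\sum_{v\in V'\setminus B}\bigl|\mu(\varphi(v)=x\mid\xi)-\mu(\varphi(v)=x)\bigr|\le C/m .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The measure $\mu$ is a Markov random field on $H$, and each bag is a separator. Take nodes $s_1,s_2,\dots$ along a path of $\T$, with consecutive ones at distance $2a+1$. The values on their bags form a Markov chain. Apply Lemma~\ref{lem:local} to the ancestors outside $P$ of bag $s_{i+1}$. Their descendants avoid bag $s_i$. So the transition probabilities from $s_i$ to $s_{i+1}$ are at least $c$ times a distribution that does not depend on the value at $s_i$. Each transition therefore contracts total variation distance by a factor $1-c$. We obtain a constant $\vartheta<1$ with the following property.
\begin{quote}
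$(*)$ Let $U,U'\subseteq V'$ have bounded $\rho$-diameter and lie at $\rho$-distance $\ell$. The conditional laws on $U'$, given any two feasible values on $U$, are within $C\vartheta^\ell$ in total variation.
\end{quote}

Put $D_v=\desc(\anc(v)\setminus P)$, and let $g_{v,x}$ be the probability that $\varphi(v)=x$ given the values outside $D_v$. It depends only on the values at the neighbors of $D_v$, and it is at most $C\lambda_x/m$. If $\rho(u,v)$ exceeds a suitable constant, then $D_u$ and $D_v$ are disjoint and non-adjacent. In that case $\mu(\varphi(u)=x,\varphi(v)=y)=\E[g_{u,x}g_{v,y}]$, and $(*)$ gives
\[
\bigl|\mu(\varphi(u)=x,\varphi(v)=y)-\mu(\varphi(u)=x)\,\mu(\varphi(v)=y)\bigr|\le C\lambda_x\lambda_y\,m^{-2}\,\vartheta^{\rho(u,v)} .
\]
For the remaining pairs $u\ne v$ the same bound follows from \eqref{eq:spread}. Now
\[
\lambda_x\lambda_y\frac{\partial^2\log Z}{\partial\lambda_x\partial\lambda_y}
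=\sum_{u\ne v}\mu(\varphi(u)=x,\varphi(v)=y)-\sum_{u,v}\mu(\varphi(u)=x)\,\mu(\varphi(v)=y).
\]
The polynomial growth of $\T$ gives $\sum_v\vartheta^{\rho(u,v)}\le C$, and the terms with $u=v$ are bounded by \eqref{eq:spread}. This proves (i).

For (ii), applying $(*)$ to $g_{v,x}$ bounds the term of a vertex $v$ far from $B$ by $C\vartheta^{\rho(v,B)}/m$. For the $O(1)$ other vertices, apply \eqref{eq:spread} both to the given model and to the model with $P\cup B$ in place of $P$.
\end{proof}

\begin{lemma}\label{lem:scale}
Every state has the following properties.
\begin{enumerate}
\item[(i)] It has at least $m!\,e^{-Cm}$ completions to an embedding.
\item[(ii)] $F$ has a minimizer $w$ with $\|w\|_\infty\le C$.
\item[(iii)] For each $L$ there is a $c_L>0$ such that $f^{\top}\nabla^2F(w)f\ge c_L\|f\|_2^2$ whenever $\|w\|_\infty\le L$ and $\sum_xf_x=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
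(i) Embed $S\setminus P$ greedily. It has at most $2\eta m$ vertices, each with at least $cm$ choices. Then apply Lemma~\ref{lem:many}. Note that this argument needs $R$ to be only $\gamma/8$-rich.

(ii) Normalize $w$ to have median $0$. Let $R^+$ and $R^-$ be disjoint sets of $s=\lfloor\gamma m/8\rfloor$ vertices with the largest and the smallest values of $w$. Replace $R^-$ by clones of the vertices of $R^+$, where a clone has the same neighbors as its original. The new set is $\gamma/8$-rich, so the argument for (i) gives $m!\,e^{-Cm}$ bijective fillings onto it. Identifying clones with their originals turns these into fillings into $R$, at most $2^s$ to one. Each has weight $\exp(\sum_Rw+\sum_{R^+}w-\sum_{R^-}w)$. Hence
\[
F(w)\ge m\log m-Cm+\frac sm\|w\|_1 .
\]
Since $F(0)\le m\log m$, a minimizer $w$ exists and satisfies $\|w\|_1\le Cm$. Fix it and put $\lambda=e^w$. All expected loads equal $1$. Also, the vertices with $w_x\ge-C$ form a $\gamma/8$-rich set $R_1$ if $C$ is large.

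At least half of $V'$ is free. For a free $v\in V'$ put $D=\desc(A_v)$. Each vertex lies in $O(1)$ of these sets, and $\E\sum_{u\in V'}|w_{\varphi(u)}|=\|w\|_1$. So for at least $m/4$ free vertices $v$, the event $\mathcal E_v$ that $\sum_{u\in D}|w_{\varphi(u)}|\le C$ has probability at least $1/2$.

Fix such a $v$, a vertex $y\in R$, and the values outside $D$. The maps on $D$ that satisfy $\mathcal E_v$ have total weight at most $Cm^{|D|}$. The maps with $\varphi(v)=y$ have total weight at least $c\lambda_ym^{|D|-1}$. To see this, apply Lemma~\ref{lem:twin} to $A_v$ and $R_1$ with $x=y$, and extend greedily inside $R_1$. Therefore $\mu(\varphi(v)=y)\ge c\lambda_y\,\mu(\mathcal E_v)/m$. Summing over $v$ gives $1=\E N_y\ge c\lambda_y$. Thus $\lambda$ is $C$-tame. Now \eqref{eq:spread} gives $1=\E N_y\le C\lambda_y$, which proves (ii).

(iii) Here constants may depend on $L$. Let $I\subseteq V'$ be an independent set of at least $cm$ free vertices. Given the values outside $I$, the values on $I$ are independent. Each $v\in I$ takes every value in $R$ adjacent to all of $\varphi(N(v))$ with conditional probability at least $c/m$. By Lemmas~\ref{lem:twin} and~\ref{lem:local}, any two vertices $x,y\in R$ are both adjacent to all of $\varphi(N(v))$ with probability at least $c$. So
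\[
f^{\top}\nabla^2F(w)f=\operatorname{Var}\sum_{v\in V'}f_{\varphi(v)}\ge\sum_{v\in I}\frac c{m^2}\sum_{x,y\in R}(f_x-f_y)^2\ge c\|f\|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that embedding the piece $B$ by $\xi$ leads from a state with minimum $\Phi$ and $m$ unused vertices to a state with minimum $\Phi'$. Then the algorithm chooses $\xi$ with probability
\[
\exp\bigl(\Phi'-\Phi+|B|+O(1/m)\bigr).
\]
\end{lemma}
\begin{proof}
Let $w$ be the minimizer from Lemma~\ref{lem:scale}, and put $\lambda=e^w$. Let $Z'$ belong to the model in which $B$ is fixed to $\xi$ but the range is still $R$. Then $\mu(\xi)=\lambda^\xi Z'(\lambda)/Z(\lambda)$. Put $h_x=\partial\log Z'/\partial\lambda_x$, so that $\lambda_xh_x$ is the expected load of $x$ in that model. By Lemma~\ref{lem:corr}(ii) and \eqref{eq:spread}, $\lambda_xh_x(\lambda)=1+O(1/m)$ for every $x$.

Decrease the weights on $\xi(B)$ linearly to zero, and call the endpoint $\lambda^0$. The weights stay tame along the way, so by Lemma~\ref{lem:corr}(i) each $h_x$ changes by $O(1/m)$. Integrating gives
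\[
\log Z'(\lambda)-\log Z'(\lambda^0)=|B|+O(1/m).
\]
Now $Z'(\lambda^0)$ is the total weight of the fillings of the new state. Let $F'$ be the function of that state, and let $w'$ be the restriction of $w$ to $R\setminus\xi(B)$. We have shown that
\[
\log\mu(\xi)=F'(w')-\Phi+|B|+O(1/m),\qquad\|\nabla F'(w')\|_\infty=O(1/m).
\]
By Lemma~\ref{lem:scale}(ii) and (iii), $F'$ is strongly convex, modulo constant vectors, on the segment from $w'$ to a minimizer. Hence $0\le F'(w')-\Phi'\le C\|\nabla F'(w')\|_2^2=O(1/m)$. Finally, \eqref{eq:spread} shows that the map on $B$ is injective with probability $1-O(1/m)$.
\end{proof}

\begin{lemma}\label{lem:rich}
The algorithm reaches Step 3 with probability at least $1/2$. For every embedding $\varphi$, a random ordering is admissible with probability at least $1/2$.
\end{lemma}
\begin{proof}
While $S$ is being embedded the unused set is $\gamma/2$-rich. Afterwards, let $R_j$ be the unused set when $j$ blocks remain, so that $j\le|R_j|\le bj$. In both settings the next block is uniform among these $j$.

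For a fixed $\varphi$, each $x\in R_j$ is used by the next block with conditional probability exactly $1/j$. In the algorithm this probability is $1/j+O(1/j^2)$, as long as $R_j$ is $\gamma/4$-rich. Indeed $\E N_x=1$, and by \eqref{eq:spread} conditioning on injectivity changes each $\mu(\varphi(v)=x)$ by $O(|R_j|^{-2})$.

For $z\in V_G$ put
\[
Y_j=\frac1j\Bigl(|R_j\setminus N(z)|-\Bigl(\frac1r-\frac\gamma2\Bigr)|R_j|\Bigr),
\]
and stop the process when richness first fails. Initially $Y_j\le0$. A step changes $Y_j$ by $O(1/j)$, and by $O(1/j^2)$ in conditional expectation. By Azuma's inequality, $Y_j$ exceeds $\gamma/4$ for some $j\ge N_0$ with probability at most $e^{-cN_0}\le1/(2n)$. If this happens for no $z$, every $R_j$ is $\gamma/4$-rich.
\end{proof}

\begin{proposition}\label{prop:ratio}
The output $X$ satisfies $\E X=L_H(G)$ and $\E[X^2]/(\E X)^2\le n^C$.
\end{proposition}
\begin{proof}
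Let $q_\pi(\varphi)$ be the probability that Steps 2 and 3 produce the embedding $\varphi$ from the ordering $\pi$. It is zero unless $\pi$ is admissible for $\varphi$.

Consider the last state, which has $m=O(\log n)$ unused vertices. Its number of completions is at least $m!\,e^{-Cm}$ and at most $e^\Phi$, and $e^\Phi\le e^{F(0)}\le m^m$. So this number is $e^{\Phi+O(\log n)}$. Multiply the estimates of Lemma~\ref{lem:step}, and let $\Phi_0$ be the minimum for the initial state. For every admissible pair we obtain
\[
q_\pi(\varphi)=\exp\bigl(n-\Phi_0+O(\log n)\bigr).
\]
Thus the extreme values over admissible pairs satisfy $q_{\max}/q_{\min}\le n^C$.

Let $p(\varphi)\ge1/2$ be the probability that a random ordering is admissible for $\varphi$. The number of draws in Step 4 is geometric, with mean $1/p(\varphi)$ and second moment at most $8$. The output is this number divided by $q_\pi(\varphi)$. So each embedding contributes exactly $1$ to $\E X$, and at most $8/q_{\min}$ to $\E[X^2]$. By Lemma~\ref{lem:rich}, $L_H(G)\,q_{\max}\ge1/2$. Hence the ratio is at most $16\,q_{\max}/q_{\min}$.
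\end{proof}

Exact minimization is not needed. By Lemma~\ref{lem:scale}, convex optimization finds in polynomial time rational weights whose logarithms are within $n^{-3}$ of a minimizer. This changes every probability in Step 2 by a factor $1+O(n^{-2})$, which the error terms above absorb. The estimator stays unbiased because it divides by the probabilities actually used.

A run takes expected polynomial time. We average $O(n^C\epsilon^{-2})$ runs, abort if the total time exceeds a large multiple of its expected bound, and apply Chebyshev's inequality. This gives the following.

\begin{theorem}\label{thm:fpras}
Fix $r\ge2$, $a$ and $\gamma>0$. There is an fpras for $C_H(G)$ when $H$ is an $r$-colorable $n$-vertex graph given with a slim decomposition of order $r$ and width $a$, and $G$ is an $n$-vertex graph of minimum degree at least $(1-\frac1r+\gamma)n$.
\end{theorem}

\section{Graphs with Slim Decomposition}\label{sec:dec}
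Theorem~\ref{thm:alg} follows from Theorem~\ref{thm:fpras} and the next result, after padding $H$ with isolated vertices.

\begin{theorem}\label{thm:dec}
Let $H$ have pathwidth at most $k$, maximum degree at most $\Delta$, and no subgraph of average degree greater than $r$. Then a slim decomposition of $H$ of order $r$, with width bounded in terms of $k,\Delta,r$, can be found in polynomial time.
\end{theorem}

\subsection{The Bags}
Order the vertices by their first appearance in a path decomposition. Each gap between consecutive vertices is then crossed by at most $k\Delta$ edges. So the next lemma, with $w=k\Delta$, supplies the bags. Wood \cite{Wood} proves a closely related result in which $\T$ has bounded pathwidth. We include a proof of the growth bound that we need.

\begin{lemma}\label{lem:bags}
Suppose that $V_H$ is ordered so that each gap is crossed by at most $w$ edges, and let $X\subseteq V_H$ with $1\le|X|\le s$. Then $V_H$ has a partition into bags of size $O(1)$, indexed by a rooted tree, such that $X$ lies in the root bag, edges join equal or adjacent bags, and balls of radius $j$ have $O((j+1)^{w+1})$ nodes. The constants depend only on $w$ and $s$.
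\end{lemma}
\begin{proof}
We use induction on $w$. If $w=0$, take a path that starts with the bag $X$ and continues with singletons.

Otherwise cut the order into consecutive intervals $I_1,I_2,\dots$ as follows. The interval $I_1$ is the first vertex. The interval $I_{i+1}$ ends at the last vertex that has a neighbor in $I_1\cup\dots\cup I_i$. If no vertex after $I_i$ has such a neighbor, then $I_{i+1}$ is a single vertex. Edges join equal or consecutive intervals. Every gap inside $I_{i+1}$ is crossed by an edge from an earlier interval, and hence by at most $w-1$ edges of $H[I_{i+1}]$.

Let $X_i$ consist of $X\cap I_i$, the first vertex of $I_i$, and the vertices of $I_i$ with a neighbor outside $I_i$. Then $|X_i|\le s+2w+1$. Induction applied to $H[I_i]$ and $X_i$ gives a rooted tree $\T_i$.

Put $d(i)=\min\{|i-i'|:I_{i'}\cap X\ne\emptyset\}$. Each value of $d$ is taken at most $2s$ times. For each value, identify the roots of the corresponding trees and merge their bags. Join the merged roots in a path by increasing $d$, and root the result at $d=0$. Since $|d(i)-d(i+1)|\le1$, edges join equal or adjacent bags. A ball of radius $j$ meets at most $2s(2j+1)$ of the trees $\T_i$, each within a ball of radius $j$. This gives the growth bound.
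\end{proof}

\subsection{The Orientation}
Delete vertices in rounds. In each round, delete all vertices that have at most $r$ remaining neighbors.

\begin{lemma}
The graph is empty after a bounded number of rounds.
\end{lemma}
\begin{proof}
Suppose that $v$ survives $t$ rounds. For $0\le j\le t$, let $X_j$ be the set of vertices within distance $j$ of $v$ that survive $t-j$ rounds. For $j<t$ we have $X_j\subseteq X_{j+1}$, and each vertex of $X_j$ has at least $r+1$ neighbors in $X_{j+1}$. The bound on average degree gives $(r+1)|X_j|\le r|X_{j+1}|$. So $|X_t|\ge(1+1/r)^t$. By Lemma~\ref{lem:bags}, balls in $H$ grow polynomially, so $t$ is bounded.
\end{proof}

Direct each edge towards the end that is deleted first. Break ties within a round by a proper $(\Delta+1)$-coloring. All in-degrees are at most $r$, and directed paths have bounded length. This proves Theorem~\ref{thm:dec}.

\section{Negative Results}\label{sec:neg}
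We begin with the standard padding argument, which shows that the degree threshold is optimal.

\begin{proposition}\label{prop:sharp}
For every $r\ge2$ and $\gamma>0$, it is NP-hard to decide whether $C_H(G)>0$ when $G$ has minimum degree at least $(1-\frac1r-\gamma)n$. Here $H$ is a spanning path if $r=2$, and a spanning union of disjoint $r$-cliques if $r\ge3$.
\end{proposition}
\begin{proof}
Given a graph $X$, let $j=\lceil|V_X|/\gamma\rceil$. Add $j$ isolated vertices, and then a clique of size $(r-1)j$ joined to all other vertices. The result has the stated minimum degree. For $r\ge3$ it can be partitioned into $r$-cliques exactly when $X$ can, and that problem is NP-complete \cite{KH}. For $r=2$ it has a Hamilton path exactly when $X$ does.
\end{proof}

The rest of this section proves Theorem~\ref{thm:hard}, with notation independent of Section~\ref{sec:alg}. Fix $q\ge\max\{3,2/\eta\}$ and put $\theta=-1/(q-1)$. We choose a large constant $\beta$ depending on $q$, and then a large integer $d\ge q^{100}$ depending on $\beta$. Our trees have maximum degree at most $d+2$. The instance size $K$ is assumed large in terms of all constants.

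\subsection{The Energy Function}
Let $X$ be an instance of the problem in Theorem~\ref{thm:pet}, and let $K=2|E_X|$. Replace each vertex $u$ by $\deg(u)$ clones, and number all the clones $1,\dots,K$. Put $J_{ii'}=1/(\deg(u)\deg(v))$ if $i$ and $i'$ are clones of adjacent vertices $u$ and $v$, and $J_{ii'}=0$ otherwise. The matrix $J$ is symmetric and stochastic. So $Q=I+J$ has unit diagonal and eigenvalues in $[0,2]$.

For a color $c\in\{1,\dots,q\}$, let $s_c=e_c-\frac1q\mathbf1\in\mathbb R^q$. The \emph{energy} of a coloring $\mathbf c=(c_1,\dots,c_K)$ is
\[
\mathcal E(\mathbf c)=\sum_{i,i'}Q_{ii'}\langle s_{c_i},s_{c_{i'}}\rangle=\Bigl(1-\frac2q\Bigr)K+\sum_{i,i'}J_{ii'}\mathbf1[c_i=c_{i'}]\le2K .
\]
The last sum is twice the expected number of monochromatic edges when each vertex of $X$ takes the color of a random clone. Hence the minimum energy $\mathcal E^*$ equals $(1-\frac2q)K$ if $X$ is $q$-colorable. In the other case of Theorem~\ref{thm:pet} it is larger by at least $\sigma K$.

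\subsection{Patterns and Types}
Choose an even $l=O(\log K)$ and $K$ distinct subsets of $\{1,\dots,l\}$ of size $l/2$. The \emph{pattern} $T_j$ is a path $x_0x_1\cdots x_{l+1}$ with three pendant leaves at $x_0$ and one pendant leaf at $x_i$ for each $i$ in the $j$th subset. All patterns have the same number $t=\Theta(\log K)$ of vertices.

A \emph{slot} is a path with $5t$ edges, from its \emph{top} to its \emph{end}. We \emph{fill} it with $T_j$ by identifying its end with a pendant leaf of $x_0$. An empty slot contains no pattern. A slot filled with $T_j$ contains no pattern other than $T_j$, and every copy of $T_j$ in it is rooted at $x_0$. Indeed, $x_0$ is the only vertex of degree four. The path of a copy has a vertex of degree three, so it must follow $x_1,\dots,x_l$. The subset of the copy is then contained in that of $T_j$, and so equals it.

Let $Y$ be the disjoint union of the graphs $T_j[U]$, over all $j$ and all $U\subseteq V_{T_j}$ containing $x_0$. It has $K^{O(1)}$ vertices. A \emph{type} is a vertex of $Y$ or an extra symbol $0$. Put $\eps=K^{-C_1}$ for a large integer constant $C_1$. Let $\pi_y=\eps$ for $y\in V_Y$, and $\pi_0=1-\eps|V_Y|$. On vectors indexed by types we use the Euclidean norm
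\[
\|u\|^2=\sum_yu_y^2/\pi_y,\qquad\text{which satisfies}\quad\|u\|_2\le\|u\|\le\eps^{-1/2}\|u\|_1 .
\]

A \emph{random typing} $\tau$ of a tree gives its vertices independent types with law $\pi$, conditioned on no edge being mapped to an edge of $Y$. Let $p_v$ be the law of $\tau_v$. Let $\hat p_v$ be the same law computed in the ball of radius $2t$ around $v$.

\begin{lemma}\label{lem:types}
In a tree with $m$ vertices and maximum degree at most $d+2$, the following hold.
\begin{enumerate}
\item[(i)] $\|p_v-\hat p_v\|\le\eps^{t+3}$ for every $v$.
\item[(ii)] For every type $y$ and all coefficients $z_v\in[-1,1]$, the sum $\sum_vz_v\mathbf1[\tau_v=y]$ is within $m^{0.6}$ of its mean with probability at least $1-2\exp(-\Omega(m^{0.2}))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given all other types, a vertex has type $0$ with probability at least $1-\kappa$, where $\kappa=2\eps|V_Y|$. For large $C_1$ we have $(d+2)\kappa\le\eps^{3/4}$. The types along a path form a Markov chain, also after conditioning on types off the path. So changing one type changes the conditional law of a type at distance $j$ by at most $\kappa^j$ in total variation.

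Both $p_v$ and $\hat p_v$ are mixtures of the conditional laws of $\tau_v$ given the types at distance exactly $2t$. Changing these types one at a time gives $\|p_v-\hat p_v\|_1\le2((d+2)\kappa)^{2t}\le2\eps^{3t/2}$. This implies (i). For (ii), reveal the types from a root downwards. The Doob martingale has differences at most $2\sum_j((d+2)\kappa)^j\le4$, so Azuma's inequality applies.
\end{proof}

The \emph{signal} of a slot, rooted at its top, is $\sum_v\theta^{\operatorname{depth}(v)}\hat p_v$. Let $u_j$ be the signal of a slot filled with $T_j$ minus the signal of an empty slot. Clearly $\|u_j\|\le1/\eps$. The graph $Y$ is designed to make these vectors linearly independent. The proof uses Lov\'asz's inclusion--exclusion for homomorphism counts \cite{Lov}.

\begin{lemma}\label{lem:indep}
If $C_1$ is large, then $\|\sum_jz_ju_j\|\ge\eps^{t+1}\|z\|_2$ for all $z\in\mathbb R^K$.
\end{lemma}
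\begin{proof}
Let $f_j(y)=(-1)^{t-|U|}$ if $y$ is the vertex $x_0$ of $T_j[U]$, and $f_j(y)=0$ for all other types. For a tree $T$ with root $v$, let $h(T,y)$ count the homomorphisms $T\to Y$ that send $v$ to $y$. By inclusion--exclusion, $\sum_yf_j(y)h(T,y)$ counts the homomorphisms from $T$ \emph{onto} $V_{T_j}$ that send $v$ to $x_0$. Write $|T|$ for the number of vertices. This count is zero if $|T|<t$. It is the number of rooted isomorphisms if $|T|=t$, and it is always at most $4^{|T|}$.

Let $F$ be the ball of radius $2t$ around a vertex $v$ of an empty or filled slot. Let $z(F)$ be the probability that independent types map no edge of $F$ to an edge of $Y$. Expand the product $\prod_{uu'\in E_F}(1-\mathbf1[\tau_u\tau_{u'}\in E_Y])$, and group the terms by the component $T$ of $v$ among the chosen edges. For $y\in V_Y$ this gives
\[
\hat p_v(y)=\sum_{T\ni v}(-1)^{|T|-1}\eps^{|T|}\,h(T,y)\,\frac{z(F-V_T)}{z(F)} .
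\]
The last ratio lies between $1$ and $\pi_0^{-|T|}\le2^{|T|}$. Since $F$ has maximum degree at most four, at most $11^i$ subtrees with $i$ vertices contain $v$.

Pair this expansion with $f_j$, using the ordinary dot product. The terms with $|T|>t$ contribute at most $2(88\eps)^{t+1}$ in absolute value. The other terms vanish, unless the slot is filled with $T_j$ and $v=x_0$. In that case they have a common sign and total at least $\eps^t$ in absolute value.

So the matrix $(f_j\cdot u_{j'})$ is a diagonal matrix with entries of absolute value at least $|\theta|^{5t+1}\eps^t=K^{-O(1)}\eps^t$, plus a matrix with entries at most $K^{O(1)}\eps^{t+1}$ in absolute value. The $f_j$ have disjoint supports, and $\|f_j\|_2\le2^{t/2}=K^{O(1)}$. None of these exponents of $K$ depends on $C_1$. The claim follows when $C_1$ is large.
\end{proof}

\subsection{The Template and the Base Graph}
By Lemma~\ref{lem:indep} there are vectors $\delta_i=\sum_jz_{ij}u_j$, for $1\le i\le K$, whose Gram matrix is $Q$. Explicitly, $(z_{ij})=Q^{1/2}U^{-1/2}$, where $U$ is the Gram matrix of the $u_j$. Since $\|\delta_i\|=1$, we have $|z_{ij}|\le\eps^{-t-1}$.

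Let $g$ be the least integer with $(d|\theta|)^g\ge\eps^{-2t}$. Put
\[
\Lambda=\Bigl\lfloor\frac{d^g\eps^{t+1}}{2K}\Bigr\rfloor,\qquad A=\theta^{g+1}\Lambda,\qquad\text{so that}\quad|A|\ge\frac{(d|\theta|)^g\eps^{t+1}}{4qK}\ge\eps^{2-t}.
\]
Compute integers $k_{ij}$ with $|k_{ij}-\Lambda z_{ij}|\le1$. They satisfy $\sum_j|k_{ij}|\le d^g$.

A \emph{broom} is a complete $d$-ary tree of depth $g$ in which every leaf is the top of a slot. The \emph{gadget} $\Gamma_i$ has a root $o$ and $q$ brooms. The root of the first broom is a child of $o$. The roots of the other $q-1$ are joined to $o$ by separate paths of length two. If $k_{ij}>0$, fill $k_{ij}$ slots of the first broom with $T_j$. If $k_{ij}<0$, fill $|k_{ij}|$ slots of each of the other brooms with $T_j$.

\emph{Region} $i$ is a complete $d$-ary tree of depth $h$, called its \emph{trunk}, in which every leaf is the root of a copy of $\Gamma_i$. Here $h$ is the least integer with $d^h\ge(K\Gamma/\eps)^{100}$, where $\Gamma$ is the largest number of vertices in a gadget. The template $H$ is obtained by joining the roots of consecutive regions by paths of length two. We call the resulting path, which has $2K-1$ vertices, the \emph{spine}.

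Put $m=|V_H|$ and $B=(d\theta)^hA$. Let $n$ be the largest multiple of $q/\eps$ not exceeding $qB^2/(2\beta)$, and put $\beta'=qB^2/(2n)\in[\beta,2\beta]$. Since $d^h\le m\le d^{1.01h}$ and $|B|\ge d^{0.99h}$, we have
\begin{equation}\label{eq:sizes}
K,\ \Gamma,\ 1/\eps\le m^{0.01},\qquad|B|\ge m^{0.98},\qquad m^{1.9}\le n\le K^{O(\log K)} .
\end{equation}

The base graph $G$ has a class of $n\pi_y/q$ vertices for each color $c$ and type $y$. Vertices in the classes $(c,y)$ and $(c',y')$ are adjacent if $c\ne c'$ and $yy'\notin E_Y$. Its minimum degree is at least $(1-\frac1q-\eps|V_Y|)n\ge(1-\eta)n$.

For a vertex $u$ in a region, let
\[
L_u=\sum_v\theta^{\operatorname{dist}(u,v)}p_v,
\]
where $v$ runs over $u$ and its descendants in that region, and $p_v$ is computed in $H$.

\begin{lemma}\label{lem:signal}
If $u$ has depth $j$ in the trunk of region $i$, then $\|L_u/B-(d\theta)^{-j}\delta_i\|\le2K^{-4}(d|\theta|)^{-j}$.
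\end{lemma}
\begin{proof}
First let $u=o$ be the root of a gadget. The sum of $|\theta|^{\operatorname{dist}(o,v)}$ over the gadget is at most $10t(d|\theta|)^g$. So by Lemma~\ref{lem:types}(i), replacing each $p_v$ by $\hat p_v$ changes $L_o$ by at most $10t\eps^{t+3}(d|\theta|)^g\le\eps|A|$.

The vertices outside the brooms, and those at depth at most $2t$ within a broom, contribute a vector of norm $K^{O(1)}$. For every other vertex, $\hat p_v$ depends only on its own broom. If all slots were empty, the contributions of the $q$ brooms would cancel, because $\theta+(q-1)\theta^2=0$.

Filling a slot affects $\hat p_v$ only for vertices whose balls lie inside that slot. Hence filling a slot of the first broom with $T_j$ adds $\theta^{g+1}u_j$. Filling one slot of each of the other brooms adds $(q-1)\theta^{g+2}u_j=-\theta^{g+1}u_j$. The total is $\theta^{g+1}\sum_jk_{ij}u_j$, which is within $K/\eps$ of $A\delta_i$. Since $|A|$ is superpolynomial in $K$, we get $\|L_o-A\delta_i\|\le K^{-4}|A|$.

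For general $u$, sum over the $d^{h-j}$ gadgets below $u$, each with coefficient $\theta^{h-j}$. The inner vertices of the trunk contribute norm at most $(d|\theta|)^{h-j}\eps^{-1/2}$, which is less than $K^{-4}(d|\theta|)^{h-j}|A|$. Dividing by $B$ gives the claim.
\end{proof}

\subsection{Counting the Embeddings}
A uniformly random homomorphism $H\to G$ is generated as follows. Choose a uniform proper $q$-coloring $(c_v)$ of $H$ and an independent random typing $(\tau_v)$. Then send each $v$ independently to a uniform vertex of the class $(c_v,\tau_v)$.

Let $N_y$ be the number of vertices of type $y$, and put
\[
M=\sum_ve_{\tau_v}\otimes s_{c_v},\qquad\bar M=\sum_vp_v\otimes s_{c_v}.
\]
We use the tensor product of $\|\cdot\|$ with the standard norm on $\mathbb R^q$. Let $\mathbf c=(c_1,\dots,c_K)$ be the colors of the roots of the regions. Put $W(\mathbf c)=\sum_i\delta_i\otimes s_{c_i}$, so that $\|W(\mathbf c)\|^2=\mathcal E(\mathbf c)$.

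\begin{lemma}\label{lem:colors}
Let $d$ be large, and condition on the colors of the spine. With probability at least $1-2e^{-5\beta K}$,
\[
\|\bar M/B-W(\mathbf c)\|\le\sqrt{2K}/\beta+1 .
\]
\end{lemma}
\begin{proof}
Given the spine, the regions are independent. In each of them, a vertex takes a uniform color different from that of its parent $u^-$. Thus $\E[s_{c_u}\mid c_{u^-}]=\theta s_{c_{u^-}}$. The vectors $\xi_u=s_{c_u}-\theta s_{c_{u^-}}$, revealed from the top down, are martingale differences of norm at most $2$. Put $\xi_u=s_{c_u}$ when $u$ is the root of a region.

The vector $s_{c_v}$ is the sum of $\theta^{\operatorname{dist}(u,v)}\xi_u$ over $v$ and its ancestors $u$ in the region. So the regions contribute $\sum_uL_u\otimes\xi_u$ to $\bar M$. We can therefore write
\[
\bar M/B=W(\mathbf c)+\sum_i\delta_i\otimes\zeta_i+\mathrm{Err},\qquad
\zeta_i=\sum_u(d\theta)^{-\operatorname{depth}(u)}\xi_u ,
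\]
where the last sum runs over the non-root vertices of trunk $i$.

By Lemma~\ref{lem:signal} and \eqref{eq:sizes}, the spine contributes $o(1)$ to $\mathrm{Err}$. The rest of $\mathrm{Err}$ is a martingale. The squared bounds on its differences sum to at most
\[
16K^{-7}\sum_{j\ge1}(d\theta^2)^{-j}+\frac{4m\Gamma^2}{\eps B^2}\le K^{-6}.
\]
By Theorem~\ref{thm:pin}, $\|\mathrm{Err}\|\le1$ except with probability $2e^{-K^6/8}\le e^{-5\beta K}$.

Each $\zeta_i$ is a martingale whose squared difference bounds sum to at most $V=8/(d\theta^2)$. Integrating the tail bound of Theorem~\ref{thm:pin} gives $\E\exp(\|\zeta_i\|_2^2/(4V))\le3$. The $\zeta_i$ are independent, so for large $d$
\[
\Pr\Bigl[\sum_i\|\zeta_i\|_2^2>K/\beta^2\Bigr]\le3^Ke^{-K/(4V\beta^2)}\le e^{-5\beta K}.
\]
Finally, the eigenvalues of $Q$ are at most $2$, so $\|\sum_i\delta_i\otimes\zeta_i\|^2\le2\sum_i\|\zeta_i\|_2^2$.
\end{proof}

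\begin{proposition}\label{prop:count}
Let $\hom(H,G)$ be the number of homomorphisms, and let $\nu=\|\E N\|^2/(2n)$. There is a constant $C_q$, depending only on $q$, such that
\[
\bigl|\log L_H(G)-\log\hom(H,G)+\nu+\beta'\mathcal E^*\bigr|\le C_qK .
\]
\end{proposition}
\begin{proof}
The ratio $L_H(G)/\hom(H,G)$ is the probability that a random homomorphism is injective. Fix the coloring and the typing. If $k$ vertices are sent to a class of size $n'$, they land on distinct vertices with probability $\prod_{i<k}(1-i/n')$. Every class has $n'\ge m^{1.8}$. So the logarithm of the probability of injectivity is $-\sum k^2/(2n')+o(1)$, with the sum taken over all classes.

The class $(c,y)$ receives $N_y/q+M_{y,c}$ vertices, and $\sum_cM_{y,c}=0$. The conditional probability of injectivity is therefore
\begin{equation}\label{eq:birthday}
\exp\Bigl(-\frac{\|N\|^2}{2n}-\beta'\|M/B\|^2+o(1)\Bigr).
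\end{equation}

Call the typing \emph{typical} if $\|N-\E N\|\le m^{0.62}$ and $\|M-\bar M\|\le m^{0.62}$. By Lemma~\ref{lem:types}(ii) and \eqref{eq:sizes}, for every coloring this fails with probability at most $\exp(-m^{0.15})$. We also have $\|\E N\|\le m^{1.01}$. Hence $\nu\le m^{0.12}$, and a typical typing satisfies $\|N\|^2/(2n)=\nu+o(1)$ and $\|M-\bar M\|/|B|=o(1)$.

Suppose that the typing is typical and the event of Lemma~\ref{lem:colors} holds. Then $\|M/B-W(\mathbf c)\|\le2\sqrt K/\beta$. Since $\|W(\mathbf c)\|\le\sqrt{2K}$ and $\beta'\le2\beta$, the value of \eqref{eq:birthday} is $\exp(-\nu-\beta'\mathcal E(\mathbf c)\pm21K)$. If the typing is typical but that event fails, \eqref{eq:birthday} is still at most $2e^{-\nu}$. So the probability of injectivity is at most
\[
e^{-\nu-\beta'\mathcal E^*+21K}+4e^{-\nu-5\beta K}+e^{-m^{0.15}} .
\]
The first term dominates, because $\beta'\mathcal E^*\le4\beta K$.

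For the lower bound, a coloring $\mathbf c$ of minimum energy extends to a proper coloring of the spine. It therefore occurs with probability at least $q^{-2K}$. So the probability of injectivity is at least $\frac12q^{-2K}e^{-\nu-\beta'\mathcal E^*-21K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $\beta>2(C_q+1)/\sigma$ and $\Delta=d+2$. The graphs $H$ and $G$ can be constructed in time $K^{O(\log K)}$. The numbers $\hom(H,G)$, $\nu$ and $aut(H)$ can be computed in the same time, by dynamic programming on the tree $H$. By Proposition~\ref{prop:count}, an approximation of $C_H(G)$ within a factor $e^K$ determines $\mathcal E^*$ to within $(C_q+1)K/\beta<\sigma K/2$. This distinguishes the two cases of Theorem~\ref{thm:pet}. Since $n^{O(1)}\le e^K$ for large $K$, the theorem follows.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}
For minor-closed classes, pathwidth decides whether bounded-degree templates can be approximately counted in all sufficiently dense graphs. This boundary differs from the one for existence, and from the one for random base graphs, since bounded-degree trees are easy in both of those settings.

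Several questions remain. For all templates of pathwidth $k$, the optimal density lies between $1-\frac1{k+1}$ and $1-\frac1{2k}$, and these bounds agree only for $k=1$. The exponent in our running time depends on $\Delta$ and $\gamma$, and we do not know whether it must. On the negative side, our reduction is quasi-polynomial, and it would be good to know whether counting trees is NP-hard under polynomial reductions. The hard trees have large degree and at most $n^{0.53}$ vertices. We do not know whether spanning trees of maximum degree three are already hard to count at minimum degree $(\frac12+\gamma)n$.

\begin{thebibliography}{99}\small
\bibitem{ADRS} Y. Alimohammadi, P. Diaconis, M. Roghani and A. Saberi. Sequential importance sampling for estimating expectations over the space of perfect matchings. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{BS} A. Barvinok and P. Sober\'on. Computing the partition function for graph homomorphisms with multiplicities. arXiv:1410.1842.
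\bibitem{BBKW} C. Beke, V. Bo\v{s}kovi\'c, N. Kam\v{c}ev and Y. Wang. Optimal bounds on spanning tree embeddings. arXiv:2610.08362.
\bibitem{BK} H. Bodlaender and T. Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. \emph{J. Algorithms} 21, 1996.
\bibitem{BMPP} J. B\"ottcher, R. Montgomery, O. Parczyk and Y. Person. Embedding spanning bounded degree graphs in randomly perturbed graphs. \emph{Mathematika} 66, 2020.
\bibitem{BST} J. B\"ottcher, M. Schacht and A. Taraz. Proof of the bandwidth conjecture of Bollob\'as and Koml\'os. \emph{Math. Ann.} 343, 2009.
\bibitem{CK} B. Cuckler and J. Kahn. Hamiltonian cycles in Dirac graphs. \emph{Combinatorica} 29, 2009.
\bibitem{DFJ} M. Dyer, A. Frieze and M. Jerrum. Approximately counting Hamilton paths and cycles in dense graphs. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres and L. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.} 10, 2000.
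\bibitem{FK} M. F\"urer and S. Kasiviswanathan. Approximately counting embeddings into random graphs. arXiv:0806.2287.
\bibitem{GS} V. Guruswami and A. K. Sinop. Improved inapproximability results for maximum $k$-colorable subgraph. arXiv:0910.2271.
\bibitem{Gur} L. Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all. \emph{Electron. J. Combin.} 15, 2008.
\bibitem{JS} M. Jerrum and A. Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.
\bibitem{JSV} M. Jerrum, A. Sinclair and E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{J. ACM} 51, 2004.
\bibitem{JoS} F. Joos and J. Schrodt. Counting oriented trees in digraphs with large minimum semidegree. \emph{J. Combin. Theory Ser. B}, 2024.
\bibitem{JX} F. Joos and X. Xie. Counting tight Hamilton cycles in Dirac hypergraphs. arXiv:2604.14978.
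\bibitem{KH} D. Kirkpatrick and P. Hell. On the complexity of general graph factor problems. \emph{SIAM J. Comput.} 12, 1983.
\bibitem{KSS} J. Koml\'os, G. S\'ark\"ozy and E. Szemer\'edi. Proof of a packing conjecture of Bollob\'as. \emph{Combin. Probab. Comput.} 4, 1995.
\bibitem{KPP} A. Kuchukova, W. Perkins and X. Povill. Sampling colorings with fixed color class sizes. arXiv:2603.08259.
\bibitem{KSW} M. Kwan, R. Safavi and Y. Wang. Counting perfect matchings in Dirac hypergraphs. arXiv:2408.09589.
\bibitem{LSW} N. Linial, A. Samorodnitsky and A. Wigderson. A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. \emph{Combinatorica} 20, 2000.
\bibitem{Lov} L. Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.
\bibitem{Luks} E. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. \emph{J. Comput. System Sci.} 25, 1982.
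\bibitem{OAI} OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, github.com/openai/math, 2026.
\bibitem{Pet} E. Petrank. The hardness of approximation: gap location. \emph{Comput. Complexity} 4, 1994.
\bibitem{Pin} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.
\bibitem{RS} N. Robertson and P. Seymour. Graph minors I: excluding a forest. \emph{J. Combin. Theory Ser. B} 35, 1983.
\bibitem{Wood} D. R. Wood. Tree-partitions of graphs with given pathwidth. arXiv:2605.27780.
\bibitem{Yi} Z. Yi. Diffuse Gaussian truncation for deterministic approximate counting. arXiv:2609.04079.
\end{thebibliography}
\end{document}
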